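\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\linedef}[1]{\textsl{#1}}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Admissibility over complex surfaces]{Admissibility of finite groups over function fields of complex surfaces}
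\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a division algebra over the function field of a very
general K3 surface, abelian surface, product of curves, or surface in
$\P^3$ is a crossed product for a finite group $G$, then the Sylow
subgroups of $G$ are abelian of rank at most two.  We also show that
this restriction fails over special surfaces: every finite group
occurs over some surface, and the quaternion group occurs over a K3
surface.  The main step is to generate the transcendental homology of
the very general surfaces by real tori that can be moved off any curve.
\end{abstract}

\maketitle

\section*{Introduction}

The Albert--Brauer--Hasse--Noether theorem provides every central
division algebra over a number field with a cyclic maximal subfield.
Schacher~\cite{schacher} asked which other Galois groups can occur.
He called a finite group $G$ \linedef{admissible} over a field $K$ if
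some central division $K$-algebra has a maximal subfield that is
Galois over $K$ with group $G$.  He proved that groups admissible over
$\Q$ have metacyclic Sylow subgroups, and Sonn~\cite{sonn} proved the
converse for solvable groups.  Harbater, Hartmann, and
Krashen~\cite{HHK} showed that the groups admissible over the function
field of a curve over $\C((t))$ are exactly those whose Sylow
subgroups are abelian of rank at most two.  Neftin and Paran~\cite{NP}
treated two-dimensional complete local domains, and Reddy and
Suresh~\cite{RS} treated $p$-adic curves.

This paper concerns the function field $K=\C(S)$ of a smooth
projective complex surface.  Call a finite group \linedef{bicyclic} if
it is abelian and can be generated by two elements.  By the
\linedef{Sylow condition} for $K$ we mean the assertion:
\begin{quote}
Every Sylow subgroup of every group admissible over $K$ is bicyclic.
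\end{quote}
The ramification argument of \cite[\S3]{HHK} proves this when
$\Br(S)=0$, for instance when $S$ is rational.  If $S$ has a nonzero
holomorphic $2$-form, then $\Br(S)$ contains classes of every order,
and these split over the completion of $K$ at every discrete
valuation.  For such surfaces we know of no earlier result that
excludes even one finite group.  We prove the following.

\begin{theoremintro}
\label{thm:main}
Let $K$ be the function field of one of the following surfaces:
\begin{enumerate}
\item a very general primitively polarized K3 surface of any degree $2d$;
\item a very general abelian surface with a polarization of any type $(1,d)$;
\item the product of a very general pair of curves of any positive genera;
\item a very general member of $|dH|$, where $d\geq 4$ and $H$ is a
very ample divisor on a smooth projective threefold $W$ with $\Br(W)=0$.
\end{enumerate}
If a Galois extension of $K$ with finite group $G$ splits a Brauer
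class of prime power order $p^r$, then $G$ has a bicyclic subgroup of
order $p^r$.  Consequently the Sylow condition holds for $K$, and a
nilpotent group is admissible over $K$ if and only if it is bicyclic.
\end{theoremintro}

Case (d) includes very general surfaces of degree $\geq 4$ in $\P^3$;
smooth surfaces of lower degree are rational.  One might now expect
the Sylow condition to hold for all complex surfaces.  It does not,
even for K3 surfaces.

\begin{theoremintro}
\label{thm:special}
\leavevmode
\begin{enumerate}
\item Let $G$ be any finite group and $K_0$ the function field of any
complex surface.  Then $G$ is admissible over some finite extension of
$K_0$, and the division algebra can be taken to be unramified.
\item The quaternion group of order $8$ is admissible over the
function field of some projective K3 surface.
\end{enumerate}
\end{theoremintro}

We do not prove the converse of the Sylow condition for groups that
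are not nilpotent.  That is a problem of constructing Galois covers
with prescribed local behavior, to which our method does not apply.

The proof of Theorem~\ref{thm:main} replaces discrete valuations by
continuous maps from a real $2$-torus.  If a Brauer class is nonzero
on such a torus, then the fundamental group of the torus produces a
large bicyclic subgroup in the Galois group of any splitting field
(\S\ref{sec:tori}).  Testing Brauer classes on bicyclic subgroups is
an idea of Bogomolov~\cite{bogomolov}.  Since the branch curve of the
splitting field is arbitrary, we need tori that can be moved off any
curve (\S\ref{sec:movable}).  We obtain them from degenerations
(\S\ref{sec:families} and \S\ref{sec:pencil}).  This is a topological
form of the method by which Gabber~\cite[Appendice]{CT} and Auel and
Suresh~\cite[Theorem~3.3]{AS} show that cup products on products of
elliptic curves survive in the function field.  We then spread the
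tori around by monodromy; Bloch and Esnault~\cite{BE} likewise combine
a specialization with large monodromy.  The new point is that the
resulting tori generate the whole transcendental homology over $\Z$
(\S\ref{sec:proof}), so that every Brauer class is detected at every
prime.  Theorem~\ref{thm:special} is proved in \S\ref{sec:special}.

\section{Tori and splitting fields}
\label{sec:tori}

Varieties are quasi-projective over $\C$, and their open subsets are
Zariski open.  Homology is singular homology of the complex points,
with integer coefficients.  We identify $\Q/\Z$ with the group of
roots of unity.  For a smooth irreducible variety $U$, we have
$H^2(U,\Q/\Z)=\Hom(H_2(U),\Q/\Z)$.  The Kummer sequence and the
comparison with \'etale cohomology give an exact sequence
\begin{equation}
\label{eq:kummer}
0\to \Pic(U)\otimes\Q/\Z \to H^2(U,\Q/\Z)\to \Br(U)\to 0.
\end{equation}
Moreover, $\Br(U)$ injects into $\Br(\C(U))$, and the latter is the
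direct limit of the groups $H^2(U',\Q/\Z)$ over the dense open subsets
$U'\subset U$; see \cite{CTS} for these facts.

A \linedef{torus} in $U$ is a continuous map
$\phi: T=S^1\times S^1\to U$.  We write $[\phi]\in H_2(U)$ for its
class.  Let $S$ be a smooth projective surface and $K=\C(S)$.  We say
that \linedef{tori detect} $\Br(K)$ if, for every dense open
$U\subset S$, every $a\in H^2(U,\Q/\Z)$ that vanishes on all tori in
$U$ has trivial image in $\Br(K)$.

\begin{lemma}
\label{lem:bicyclic}
Assume that tori detect $\Br(K)$.  Let $L/K$ be a finite Galois
extension with group $G$ that splits a class $\alpha$ of order $p^r$.
Then $G$ has a bicyclic subgroup of order $p^r$.
\end{lemma}
\begin{proof}
We may assume $r\geq 1$.  Represent $\alpha$ by $a\in H^2(U,\Q/\Z)$.
After shrinking $U$, we have $p^ra=0$, the normalization $U'\to U$ of
$U$ in $L$ is finite \'etale, and $a$ pulls back to zero on $U'$.
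Since $p^{r-1}\alpha\neq 0$, there is a torus $\phi$ in $U$ such that
$a([\phi])$ has order exactly $p^r$.

Let $A\subset G$ be the image of $\pi_1(T)=\Z^2$.  It is bicyclic.  A
connected component $T'$ of $T\times_U U'$ covers $T$ with degree
$|A|$, and its map to $U$ factors through $U'$.  Hence
$|A|\cdot a([\phi])=0$.  So $p^r$ divides $|A|$, and $A$ has a
subgroup of order $p^r$.
\end{proof}

We will use de Jong's theorem~\cite{dejong} that period equals index
for every Brauer class over the function field of a complex surface.

\begin{cor}
\label{cor:sylow}
If tori detect $\Br(K)$, then the Sylow condition holds for $K$, and a
nilpotent group is admissible over $K$ if and only if it is bicyclic.
\end{cor}
\begin{proof}
Let $G$ be admissible.  The corresponding division algebra has index
$|G|$, hence period $|G|$.  Lemma~\ref{lem:bicyclic}, applied to the
$p$-primary part of its class, gives a bicyclic Sylow $p$-subgroup.
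If $G$ is nilpotent, it follows that $G$ is bicyclic.

The converse is well known.  Let $x,y\in K$ be local coordinates at a
point of $S$.  The symbol algebra $(x,y)$ of degree $mn$ is a division
algebra, because it is one over $\C((x))((y))$.  It contains
$K(x^{1/m},y^{1/n})$, which has Galois group $\Z/m\times\Z/n$.
\end{proof}

\section{Movable classes}
\label{sec:movable}

Let $V$ be a smooth irreducible surface.  We call $\tau\in H_2(V)$
\linedef{movable} if, for every dense open $U\subset V$, it is the
class of a torus in $U$.  Let $M(V)\subset H_2(V)$ be the subgroup
generated by the movable classes.  A line bundle is trivial on a dense
open set, so its first Chern class vanishes on $M(V)$.

\begin{lemma}
\label{lem:extend}
Let $U$ be a dense open subset of a smooth projective surface $S$.  If
$a\in H^2(U,\Q/\Z)$ vanishes on all tori in $U$, then $a$ extends to a
class in $H^2(S,\Q/\Z)$ that vanishes on $M(S)$.
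\end{lemma}
\begin{proof}
Let $D$ be the smooth locus of the one-dimensional part of
$S\smallsetminus U$.  Consider the Gysin sequence
$$
H^2(U\cup D,\Q/\Z)\to H^2(U,\Q/\Z)\xrightarrow{\ \partial\ } H^1(D,\Q/\Z).
$$
Up to sign, the value of $\partial a$ on a loop in $D$ is the value of
$a$ on the tube over that loop.  The tube is an oriented circle bundle
over a circle, so it is a torus in $U$.  Thus $\partial a=0$ and $a$
extends to $U\cup D$.  The complement of $U\cup D$ in the real
$4$-manifold $S$ is finite, so $a$ extends to $S$.  The extension
vanishes on each movable class, since that class is represented by a
torus in $U$.
\end{proof}

\begin{cor}
\label{cor:criterion}
Suppose there are line bundles $L_1,\dotsc,L_m$ on $S$ such that
$M(S)$ contains the kernel of
$(c_1(L_1),\dotsc,c_1(L_m)): H_2(S)\to\Z^m$.  Then tori detect
$\Br(\C(S))$.
\end{cor}
\begin{proof}
As $\Q/\Z$ is divisible, a homomorphism $H_2(S)\to\Q/\Z$ that vanishes
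on this kernel is a $\Q/\Z$-linear combination of the $c_1(L_i)$.  Its
Brauer class is trivial by \eqref{eq:kummer}.  Now apply
Lemma~\ref{lem:extend}.
\end{proof}

All our movable classes originate in the following example.

\begin{lemma}
\label{lem:corner}
For $i=1,2$, let $\gamma_i$ be a small loop around a point at infinity
of a smooth irreducible affine curve $C_i$.  Then
$[\gamma_1\times\gamma_2]\in H_2(C_1\times C_2)$ is movable.
\end{lemma}
\begin{proof}
Let $x$ and $y$ be local coordinates at the two points, on the smooth
completions of the curves.  Near $(0,0)$, the complement of a given
dense open set $U$ lies in $\{xy\,g(x,y)=0\}$, where $g$ is
holomorphic and not divisible by $y$.  Choose a small $r>0$ such that
$g(x,0)\neq 0$ for $|x|=r$.  For all small $r'>0$, the torus $|x|=r$,
$|y|=r'$ lies in $U$, and it has the required class.
\end{proof}

\section{Movable classes in families}
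\label{sec:families}

Let $\cX\to B$ be a smooth projective family of connected surfaces
over a smooth irreducible variety.  Fix a countable algebraically
closed field $k\subset\C$ over which the family is defined.  A point
$b\in B(\C)$ is \linedef{very general} if it lies on no proper closed
subvariety defined over $k$.

We will use the following standard fact.  A smooth dominant morphism
to an irreducible variety, defined over a subfield of $\C$, is a
topological fiber bundle over a dense open subset of the target
defined over that subfield.  To see this, compactify the generic fiber
by a simple normal crossings divisor, spread out, and apply
Ehresmann's theorem.

\begin{lemma}
\label{lem:spread}
Let $b$ be very general and $\tau\in H_2(X_b)$.  Suppose that for
every dense open $\cU\subset\cX$ defined over $k$, the class $\tau$ is
represented by a torus in the fiber $\cU_b$.  Then $\tau$ is movable.
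\end{lemma}
\begin{proof}
Let $k'\subset\C$ be the algebraic closure of $k(b)\cong k(B)$, and
let $U\subset X_b$ be a dense open set.  It is defined over a finitely
generated extension of $k'$.  So $U=\cW_z$ for an irreducible
$k'$-variety $Z$, an open set $\cW\subset X_b\times Z$ defined over
$k'$, and a point $z\in Z(\C)$ lying over the generic point.  Shrink
$Z$ over $k'$ so that $\cW\to Z$ is a fiber bundle, and choose
$z'\in Z(k')$.  Since $Z(\C)$ is connected, every torus in $\cW_{z'}$
is homotopic in $X_b$ to a torus in $U$.

The intersection of the finitely many conjugates of $\cW_{z'}$ over
$k(b)$ is a dense open set defined over $k(b)$.  It is therefore of
the form $\cU_b$, with $\cU$ as in the statement.  Hence $\tau$ is
represented by a torus in $\cW_{z'}$, and so by a torus in $U$.
\end{proof}

\begin{prop}
\label{prop:transport}
Let $b_0\in B(\C)$ be arbitrary and let $b$ be very general.  Parallel
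transport along any path from $b_0$ to $b$ takes movable classes to
movable classes.  In particular, $M(X_b)$ is stable under monodromy.
\end{prop}
\begin{proof}
Let $\tau_0\in H_2(X_{b_0})$ be movable and let $\cU\subset\cX$ be a
dense open set defined over $k$.  There is a dense open
$B^\circ\subset B$, defined over $k$ and so containing $b$, over which
$\cU$ is a fiber bundle with nonempty fibers.  Choose a smooth
irreducible pointed curve $(C,0)$ and a morphism $C\to B$ that sends
$0$ to $b_0$ and $C\smallsetminus\{0\}$ into $B^\circ$.

Take the complement of $\cU$ over $C\smallsetminus\{0\}$, and let $Z$
be its closure in $\cX\times_BC$.  Then $\dim Z\leq 2$ and no
component of $Z$ lies over $0$, so $Z\cap X_{b_0}$ has dimension at
most one.  Represent $\tau_0$ by a torus in
$X_{b_0}\smallsetminus Z$.  By Ehresmann's theorem and compactness,
this torus deforms to a torus in $\cU_c$ for $c\in C$ close to $0$.
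Its class is the transport of $\tau_0$ along a short path from $0$ to
$c$.

Since $B\smallsetminus B^\circ$ has real codimension at least two, the
given path from $b_0$ to $b$ is homotopic to this short path followed
by a path in $B^\circ$.  Along the latter we can carry the torus
inside the fiber bundle $\cU$.  So the transport of $\tau_0$ is
represented by a torus in $\cU_b$, and Lemma~\ref{lem:spread} applies.
\end{proof}

Movable classes can also be brought in from an open part of a
degenerate fiber.

\begin{prop}
\label{prop:degenerate}
Suppose that $B=C\smallsetminus\{0\}$ for a smooth curve $C$.  Let
$\cV\to C$ be a smooth morphism whose restriction to $B$ is an open
subset of $\cX$ and whose fiber $V_0$ is an irreducible surface.  Let
$\phi_s:T\to V_s$ be a continuous family of tori, for $s$ in a disk
$\Delta$ about $0$.  If $[\phi_0]\in H_2(V_0)$ is movable, then so is
$[\phi_s]\in H_2(X_s)$ for every very general
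$s\in\Delta\smallsetminus\{0\}$.
\end{prop}
\begin{proof}
Take $\cU$ and $B^\circ$ as in the previous proof, and let $Z$ be the
closure in $\cV$ of $\cV|_B\smallsetminus\cU$.  Again $Z\cap V_0$ has
dimension at most one.  Choose a torus $\psi_0$ in
$V_0\smallsetminus Z$ that is homologous to $\phi_0$ in $V_0$.  The
two tori and a chain joining them lie in a compact set, near which the
submersion $\cV\to C$ is a differentiable product.  Hence, for $s'$
close enough to $0$, the torus $\psi_0$ deforms to a torus in
$\cU_{s'}$ homologous to $\phi_{s'}$ in $V_{s'}$.

Carry this torus inside $\cU$ along a path in $\Delta\cap B^\circ$
from $s'$ to $s$.  The classes $[\phi_t]$ are parallel along the path,
so we obtain a torus in $\cU_s$ of class $[\phi_s]$.  We conclude by
Lemma~\ref{lem:spread}.
\end{proof}

\section{A torus and a sphere}
\label{sec:pencil}

To work integrally, we need a movable class having intersection number
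one with a suitable second class.  We use a vanishing torus and the
positive real locus of an explicit pencil.  Such pairs of cycles are
familiar from tropical geometry, cf.\ \cite{mikhalkin}.

Fix positive integers $e_1,e_2,e_3$ with $1/e_1+1/e_2+1/e_3<1$, and
consider the affine surfaces
\begin{equation}
\label{eq:pencil}
Z_s:\quad xyz=s^3(1+x^{e_1}+y^{e_2}+z^{e_3}).
\end{equation}
For $s\neq 0$, the substitution $(x,y,z)=(su,sv,sw)$ identifies $Z_s$
with the fiber $V_s$ of
$$
\cV:\quad uvw=1+(su)^{e_1}+(sv)^{e_2}+(sw)^{e_3}.
$$
The family $\cV\to\A^1$ is smooth along
$V_0=\{uvw=1\}\cong\C^\times\times\C^\times$.  By the implicit
function theorem, for small $s$ and for $(u,v)$ near the set
$|u|=|v|=1$, the equation has a unique solution $w_s(u,v)$ close to
$1/(uv)$.  Define
$$
\phi_s(u,v)=(u,v,w_s(u,v))\in V_s,\qquad |u|=|v|=1.
$$
The class $[\phi_0]$ is movable by Lemma~\ref{lem:corner}.  In the
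coordinates $(x,y,z)$, the torus $\phi_s$ shrinks to the origin as
$s\to 0$.

\begin{lemma}
\label{lem:sphere}
For small real $s>0$, the set $\Sigma_s=Z_s\cap\R_{>0}^3$ is a
$2$-sphere in the smooth locus of $Z_s$.  For a suitable orientation,
we have $[\phi_s]\cdot[\Sigma_s]=1$ and $[\phi_s]\cdot[\phi_s]=0$.
\end{lemma}
\begin{proof}
The set $\Sigma_s$ is the level set $\Phi=s^{-3}$ of the function
$\Phi=(1+x^{e_1}+y^{e_2}+z^{e_3})/(xyz)$ on $\R^3_{>0}$.  By the
condition on the exponents, $(1,1,1)$ is an interior point of the
Newton simplex of the numerator.  So in logarithmic coordinates $\Phi$
is strictly convex and proper.  Its level sets above the minimum are
spheres along which $d\Phi\neq 0$.

The torus $\phi_s$ can meet $\Sigma_s$ only at $u=v=1$.  It does meet
it there, as $w_s(1,1)$ is close to $1$ and is real by uniqueness.
Near this point, $u$ and $v$ are holomorphic coordinates on $Z_s$, the
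sphere is given by $u,v\in\R$, and the torus by $|u|=|v|=1$.  So the
intersection is transverse.  Finally, the torus can be moved off
itself by slightly changing $|u|$.
\end{proof}

\section{The Sylow condition}
\label{sec:proof}

We now compute $M(S)$ for the surfaces in Theorem~\ref{thm:main}.  In
case (d), the base $B$ is the set of smooth members of $|dH|$.  In the
other cases, we take for $B$ one of the usual smooth irreducible
parameter spaces that is a principal bundle, under a connected group,
over the moduli stack.  Examples are Hilbert schemes of embedded
objects, and the space of Weierstrass equations in genus one.  The
monodromy group is then that of the moduli stack.

\begin{prop}
\label{prop:curves}
If $(C_1,C_2)$ is a very general pair of curves of genera
$g_1,g_2\geq 1$, then $M(C_1\times C_2)$ contains
$H_1(C_1)\otimes H_1(C_2)$.
\end{prop}
\begin{proof}
Consider the curves $y^2=(x^2-s)h_i(x)$, where $h_i$ is a separable
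polynomial of degree $2g_i-1$ with $h_i(0)\neq 0$.  Their affine parts
$x\neq 0$ form a smooth family with irreducible fibers near $s=0$.
For small $r$ and $|s|<r^2$, the circle $|x|=r$ lifts to a loop
$\gamma_{i,s}$ depending continuously on $s$.  At $s=0$, it is a small
loop around a puncture.  For $s\neq 0$, the circle encloses exactly
two branch points, so $\gamma_{i,s}$ is a nonseparating simple loop on
the complete curve, and its class is primitive.

By Lemma~\ref{lem:corner} and Proposition~\ref{prop:degenerate}, the
class $[\gamma_{1,s}\times\gamma_{2,s}]$ is movable for some
$s\neq 0$.  By Proposition~\ref{prop:transport}, the group
$M(C_1\times C_2)$ contains a tensor product of two primitive classes.
It is also stable under the monodromy group
$\mathrm{Sp}_{2g_1}(\Z)\times\mathrm{Sp}_{2g_2}(\Z)$, which is
transitive on pairs of primitive classes.
\end{proof}

\begin{prop}
\label{prop:abelian}
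If $(S,L)$ is a very general abelian surface with a polarization of
type $(1,d)$, then $M(S)$ is the kernel of $c_1(L):H_2(S)\to\Z$.
\end{prop}
\begin{proof}
We have $H_2(S)=\bigwedge^2H_1(S)$, and $c_1(L)$ is an alternating
form $\theta$ on $H_1(S)$.  The monodromy group consists of all
automorphisms of $H_1(S)$ preserving $\theta$, see \cite[Ch.~8]{BL}.
A very general product of two elliptic curves, with the product
polarization of type $(1,d)$, is a member of the family.  So by
Propositions~\ref{prop:curves} and~\ref{prop:transport}, there is a
basis $a_1,b_1,a_2,b_2$ of $H_1(S)$ with the following properties: we
have $\theta(a_1,b_1)=1$ and $\theta(a_2,b_2)=d$, the two planes
$\langle a_i,b_i\rangle$ are orthogonal, and $M(S)$ contains
$P=\langle a_1,b_1\rangle\wedge\langle a_2,b_2\rangle$.

Put $w=a_1+a_2$.  The transvection $x\mapsto x+\theta(w,x)w$ sends
$b_1\wedge b_2$ to
$$
(b_1+w)\wedge(b_2+dw)\equiv a_2\wedge b_2-d\,a_1\wedge b_1 \pmod P.
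$$
This element and $P$ generate the kernel of $\theta$.
\end{proof}

For a primitively polarized K3 surface $(S,L)$, let
$\Lambda\subset H_2(S)$ be the kernel of $c_1(L)$.  It is an even
lattice.  The monodromy group contains the reflection
$x\mapsto x+(x\cdot\delta)\delta$ for every $\delta\in\Lambda$ with
$\delta^2=-2$.  Indeed, by the Torelli theorem and the surjectivity of
the period map, marked polarized K3 surfaces are parametrized by the
complement of a locally finite union of divisors in the period domain
\cite[Ch.~6]{huybrechts}, and the reflection preserves each connected
component of that domain.

\begin{prop}
\label{prop:K3}
If $(S,L)$ is a very general primitively polarized K3 surface of
degree $2d$, then $M(S)=\Lambda$.
\end{prop}
\begin{proof}
We first complete the surfaces \eqref{eq:pencil} to a family of K3
surfaces $X_s$ with a primitive polarization of degree $2d$ supported
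on $X_s\smallsetminus Z_s$.  Put $\lambda=s^{-3}$.

For $d=1$, take $(e_1,e_2,e_3)=(2,6,6)$.  Let $X_s$ be the double
plane branched along the sextic $\lambda^2y^2z^2=4(1+y^6+z^6)$,
polarized by the preimage of the line at infinity.  The sextic is
smooth for $\lambda=0$, hence for all but finitely many $\lambda$.

For $d\geq 2$, take $(e_1,e_2,e_3)=(2,3,12)$.  After changing the sign
of $y$, equation \eqref{eq:pencil} becomes
$$
x^2+\lambda zxy=y^3-(1+z^{12}).
$$
This is a Weierstrass equation over the $z$-line.  Its Weierstrass
model $X_s\to\P^1$ is a smooth K3 surface for $\lambda=0$, as
$1+z^{12}$ has twelve simple zeros, and hence for all but finitely
many $\lambda$.  All its fibers are irreducible.  Let $O$ be the zero
section and $F$ the fiber at infinity, so that
$Z_s=X_s\smallsetminus(O\cup F)$.  The divisor $O+(d+1)F$ has square
$2d$, degree $1$ on $F$, and degree $d-1$ on $O$.  So it is primitive,
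and it is ample by Nakai's criterion.

In both cases, choose a small very general real $s>0$.  The torus
$\phi_s$ and the sphere $\Sigma_s$ lie in $Z_s$, so they are
orthogonal to the polarization.  Proposition~\ref{prop:degenerate},
Lemma~\ref{lem:sphere}, and Proposition~\ref{prop:transport} now give
$\tau,\sigma\in\Lambda$ with $\tau$ movable, $\tau^2=0$, and
$\tau\cdot\sigma=1$.

Let $v\in\Lambda$ satisfy $\tau\cdot v=1$.  As $\Lambda$ is even,
$\delta=v+m\tau$ has square $-2$ for some integer $m$.  Reflection in
$\delta$ sends $\tau$ to $\tau+\delta$.  Hence $M(S)$ contains
$\delta$, and so it contains $v$.  These elements $v$ generate
$\Lambda$, since they include $\sigma$ and
$x+(1-\tau\cdot x)\sigma$ for every $x\in\Lambda$.
\end{proof}

For a smooth very ample divisor $S$ on a smooth projective threefold
$W$, we use the following results of Lefschetz, see \cite{lamotke}.
The map $H_2(S)\to H_2(W)$ is surjective.  Its kernel is generated by
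the vanishing cycles $\delta$ of a Lefschetz pencil, and these are
conjugate under monodromy up to sign.  The monodromy group contains
the reflections $x\mapsto x+(x\cdot\delta)\delta$.

\begin{prop}
\label{prop:ample}
Let $H$ be a very ample divisor on any smooth projective threefold
$W$.  If $d\geq 4$ and $S\in|dH|$ is very general, then $M(S)$
contains $E=\ker(H_2(S)\to H_2(W))$.
\end{prop}
\begin{proof}
Choose a finite morphism $\pi:W\to\P^3$ given by sections of $H$.
Choose a small ball $\Omega\subset\P^3$ disjoint from the branch
locus, and a holomorphic section $\iota:\Omega\to W$.  We select
homogeneous coordinates $(t:x:y:z)$ with two properties: the simplex
$t,x,y,z\geq 0$ lies in $\Omega$, and the preimage of the Fermat
surface of degree $d$ is smooth.  The simplex is compact in the affine
chart $t+x+y+z\neq 0$, so it can be shrunk and moved into $\Omega$.
Thus the first property holds on a nonempty subset of
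$\mathrm{PGL}_4(\C)$ that is open in the classical topology.  The
second holds on a dense Zariski open subset, by Kleiman's
transversality theorem.

Take $(e_1,e_2,e_3)=(d,d,d)$ and let $X_s\in|dH|$ be the preimage of
the surface
$$
t^{d-3}xyz=s^3(t^d+x^d+y^d+z^d).
$$
It is smooth for all but finitely many $s$.  Map $\cV$ to $\P^3$ by
$(1:su:sv:sw)$.  This sends $V_0$ to the vertex
$(1:0:0:0)\in\Omega$.  So $\cV\times_{\P^3}W$ is smooth over $\A^1$
along its fiber at $0$, which is a disjoint union of copies of $V_0$.
Discard all copies except the one picked out by $\iota$.

For small very general real $s>0$, both $\phi_s$ and $\Sigma_s$ lie in
$\Omega$, and we lift them to $X_s$ by $\iota$.  The lifted torus has
movable class by Proposition~\ref{prop:degenerate}.  The lifted sphere
lies in the ball $\iota(\Omega)$, so it is null-homologous in $W$.  By
Lemma~\ref{lem:sphere} and Proposition~\ref{prop:transport}, we obtain
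$\tau\in M(S)$ and $\sigma\in E$ with $\tau\cdot\sigma=1$.

Reflecting $\tau$ shows that $M(S)$ contains
$(\tau\cdot\delta)\delta$ for each vanishing cycle $\delta$.  By
conjugacy, it contains $(\tau\cdot\delta)E$.  The integers
$\tau\cdot\delta$ generate the unit ideal, because $\sigma$ is a
combination of vanishing cycles.  Hence $M(S)$ contains $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:bicyclic} and Corollary~\ref{cor:sylow}, it suffices
to show that tori detect $\Br(K)$.  In cases (a), (b), and (c), this
follows from Corollary~\ref{cor:criterion} together with
Propositions~\ref{prop:K3}, \ref{prop:abelian},
and~\ref{prop:curves}, respectively.  In case (c), the line bundles
are those of the fibers of the two projections.

In case (d), suppose that $a\in H^2(U,\Q/\Z)$ vanishes on all tori in
$U$.  By Lemma~\ref{lem:extend} and Proposition~\ref{prop:ample}, it
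extends to a homomorphism $H_2(S)\to\Q/\Z$ that factors through
$H_2(S)/E=H_2(W)$.  So its Brauer class comes from $\Br(W)=0$.
\end{proof}

For a concrete instance, the numbers $e$ and $e^{\sqrt 2}$ are
algebraically independent by the Lindemann--Weierstrass theorem.  Thus
case (c) applies to
$$
K=\C(x,y)\Bigl(\sqrt{x(x-1)(x-e)},\ \sqrt{y(y-1)(y-e^{\sqrt2})}\Bigr).
$$
The quaternion group, the groups $(\Z/p)^3$, and the symmetric groups
$S_n$ with $n\geq 4$ are all inadmissible over this field.

\begin{remark}
Let $K$ be as in Theorem~\ref{thm:main}, and let $L/K$ be finite
Galois with group $G$.  A class in $H^2(G,\Q/\Z)$ that vanishes on all
bicyclic subgroups gives a class on some $U$ that vanishes on all
tori.  So the Bogomolov multiplier of $G$, which is the group of such
classes \cite{bogomolov}, always maps to zero in $\Br(K)$.
\end{remark}

\section{Admissible groups over special surfaces}
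\label{sec:special}

For the first part of Theorem~\ref{thm:special}, we construct a Brauer
class in higher dimension and restrict it to a surface.  The following
form of the Noether--Lefschetz theorem, cf.\ \cite{moishezon}, ensures
that its order is preserved.  It follows quickly from
Proposition~\ref{prop:ample}.

\begin{lemma}
\label{lem:NL}
In the situation of Proposition~\ref{prop:ample}, the map
$\Br(W)\to\Br(S)$ is injective.
\end{lemma}
\begin{proof}
For a line bundle $L$ on $S$, the homomorphism $c_1(L):H_2(S)\to\Z$
vanishes on $M(S)$, hence on $E$.  So it is induced by a class in
$H^2(W,\Z)$.  This class has type $(1,1)$, since
$H^2(W,\Q)\to H^2(S,\Q)$ is an injective morphism of Hodge structures.
It is therefore algebraic.  Thus $\Pic(W)\otimes\Q/\Z$ surjects onto
$\Pic(S)\otimes\Q/\Z$.  As $H^2(W,\Q/\Z)$ injects into $H^2(S,\Q/\Z)$,
the claim follows from \eqref{eq:kummer}.
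\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}(a)]
Put $n=|G|$.  Let $\widetilde\Gamma=\mu_n^G\rtimes G$ be the regular
wreath product, and let $\Gamma$ be its quotient by the diagonal
subgroup $\mu_n$.  Put $N=\mu_n^G/\mu_n$, so that $\Gamma/N=G$.
Consider the exact sequence
$$
\Hom(\widetilde\Gamma,\C^\times)\to\Hom(\mu_n,\C^\times)\to H^2(\Gamma,\C^\times).
$$
A character of $\widetilde\Gamma$ has the same restriction to each of
the $n$ conjugate factors $\mu_n$, so it is trivial on the diagonal.
Hence the inclusion $\mu_n\subset\C^\times$ maps to a class $\xi$ of
order $n$.  This inclusion extends to a character of $\mu_n^G$, so
$\xi$ restricts to zero on $N$.

By the Godeaux--Serre construction~\cite{serre}, the group $\Gamma$
acts freely on some smooth complete intersection threefold $Y$ in the
projectivization of a linear representation.  The group $\Pic(Y)$ is
generated by $\mathcal O(1)$, which descends to $Y/\Gamma$.  So the
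Hochschild--Serre sequence
$$
\Pic(Y/\Gamma)\to\Pic(Y)^\Gamma\to H^2(\Gamma,\C^\times)\to\Br(Y/\Gamma)
$$
shows that $\xi$ gives a class $\alpha\in\Br(Y/\Gamma)$ of order $n$.
It vanishes on the \'etale $G$-cover $Y/N$.

Let $S_0$ be a smooth projective model of $K_0$.  Let
$W\subset (Y/\Gamma)\times S_0$ be a general complete intersection of
two very ample divisors, and let $S\subset W$ be as in
Proposition~\ref{prop:ample}.  The class $\alpha$ keeps order $n$ on
the product, since the projection has a section.  It keeps order $n$
on $W$ by the Lefschetz theorems and \eqref{eq:kummer}, and on $S$ by
Lemma~\ref{lem:NL}.  The $G$-cover stays connected over $S$, again by
Lefschetz.  So $K=\C(S)$ has an unramified class of period $n$ split
by a Galois extension with group $G$.  The associated crossed product
has degree $n$ and period $n$, so it is a division algebra.  Finally,
$S$ is obtained by cutting three times with ample divisors, so it
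meets every fiber of the projection to $S_0$.  Hence $K$ is a finite
extension of $K_0$.
\end{proof}

For the second part, consider the double planes
$$
X:\quad w^2=z^6+z^2\bigl(\lambda(x^4+y^4)+\mu x^2y^2\bigr)+xy(x^4-y^4)
$$
in $\P(1,1,1,3)$.  Let the quaternion group $Q$ act by
$(x,y)\mapsto(ix,-iy)$ and $(x,y)\mapsto(y,-x)$, fixing $z$ and $w$.
For general $(\lambda,\mu)$, the surface $X$ is a K3 surface.  As
$Q\subset\mathrm{SL}_2$, the action preserves the holomorphic
$2$-form, so the minimal resolution of $X/Q$ is again a K3 surface
\cite[Ch.~15]{huybrechts}.

Exactly eight points have nontrivial stabilizer.  The two points
$p_\pm=(0:0:1:\pm1)$ are fixed by $Q$.  The six points with $z=w=0$
form three orbits, with stabilizers $\Z/4$.  This is the action with
quotient singularities $2D_4+3A_3$ in Xiao's list~\cite{xiao}.  Let
$X^\circ$ be the complement of the eight points, and let
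$\pi:X^\circ\to U=X^\circ/Q$ be the quotient map.

From now on $(\lambda,\mu)$ is very general.  Let
$T_X=\Pic(X)^\perp\subset H^2(X,\Z)$ be the transcendental lattice.
The forms $z^2(x^4+y^4)$ and $z^2x^2y^2$ are linearly independent
modulo the Jacobian ideal of the smooth sextic $z^6+xy(x^4-y^4)$.  So
the family has two moduli, and the local Torelli theorem gives
$\operatorname{rank}T_X\geq 4$.  For $g\in Q$ and $b\in H^2(X,\Z)$,
the class $g^*b-b$ is orthogonal to the $2$-form, so
\begin{equation}
\label{eq:symplectic}
g^*b-b\in\Pic(X).
\end{equation}
In particular, $Q$ acts trivially on $T_X$.

\begin{lemma}
\label{lem:transfer}
There is a class $t\in H_2(U)$ whose transfer to $X^\circ$ is
Poincar\'e dual in $X$ to a class $c\in T_X\smallsetminus 2T_X$.
\end{lemma}
\begin{proof}
Since $H^j(X,p_+;\Z)=0$ for $j<2$, equivariant cohomology satisfies
$H^2_Q(X,p_+;\Z)=H^2(X,\Z)^Q$.  So each $c\in T_X$ has a canonical
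equivariant lift $\tilde c$ vanishing at $p_+$.  Restricting
$\tilde c$ to the three orbits with stabilizer $\Z/4$ defines a
homomorphism
$$
T_X\to H^2(\Z/4,\Z)^3\cong(\Z/4)^3.
$$
Its image is generated by three elements, while $T_X/2T_X$ has
dimension at least four.  So its kernel contains a class
$c\notin 2T_X$.

Remove from $X$ an invariant union of small balls around the eight
points, and let $R\subset U$ be the quotient by $Q$.  This is a
compact oriented $4$-manifold with $\pi_1(R)=Q$ and five boundary
components.  The class $\tilde c$ restricts to $c_R\in H^2(R,\Z)$.  By
construction, $c_R$ vanishes on all boundary components except
possibly the component $S^3/Q$ around $p_-$.

By Poincar\'e--Lefschetz duality, the image of $c_R$ in
$H^2(\partial R,\Z)\cong H_1(\partial R)$ lies in the kernel of
$H_1(\partial R)\to H_1(R)$.  But $\pi_1(S^3/Q)\to\pi_1(R)$ is an
isomorphism, so $c_R$ vanishes on the last component too.  Therefore
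$c_R$ comes from a class $t\in H^2(R,\partial R;\Z)\cong H_2(R)$.  The
transfer of $t$ is dual to a class on $X$ that agrees with $c$ outside
the balls, and hence equals $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}(b)]
Take $t$ and $c$ as in Lemma~\ref{lem:transfer}.  The lattice $T_X$ is
primitive in the unimodular lattice $H^2(X,\Z)$, so there is a class
$b\in H^2(X,\Z)$ with $b\cdot c$ odd.  Let $a\in H^2(U,\Z)$ be the
transfer of $b|_{X^\circ}$.  Then $a(t)=b\cdot c$ is odd.  Let
$\alpha\in\Br(U)$ be the image of $a/8\in H^2(U,\Q/\Z)$.

By \eqref{eq:symplectic}, the class $\pi^*a=\sum_{g\in Q}g^*b$ is
congruent to $8b$ modulo $\Pic(X)$.  So $\C(X)$ splits $\alpha$.  For
any line bundle $L$ on $U$, the bundle $\pi^*L$ extends to $X$, and
$$
8\,c_1(L)(t)=c_1(\pi^*L)\cdot c=0.
$$
Thus $\Pic(U)\otimes\Q/\Z$ vanishes on $t$, whereas $a/2$ does not.
By \eqref{eq:kummer}, we have $4\alpha\neq 0$.  Hence $\alpha$ has
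period $8$ over $\C(X)^Q$, and the $Q$-crossed product representing it
is a division algebra with maximal subfield $\C(X)$.
\end{proof}

\end{document}
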